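\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tabularx,booktabs,paralist,xspace}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\problemdef}[3]{
\begin{center}\begin{minipage}{0.95\columnwidth}
\noindent\textsc{#1}\vspace{5pt}\\
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & #2\\ \textbf{Question:} & #3
\end{tabularx}\end{minipage}\end{center}}

\newcommand{\MTsum}{\textsc{MinTimeline}$_+$\xspace}
\newcommand{\MTmax}{\textsc{MinTimeline}$_\infty$\xspace}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\add}{add}

\title{Network Untangling on Few Vertices:\\ Hardness and Tight Running Times}
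\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network untangling asks to cover the edges of a temporal graph with $n$ vertices and $\tau$ layers by at most $k$ activity intervals per vertex. A number $\ell$ bounds either the length of each interval or the total length. Froese, Kunz, and Zschoche [IJCAI 2022] showed that the first variant is W[1]-hard for the parameter $n$ and that the second is fixed-parameter tractable for $n+\ell$. They left open the complexity of the second variant for $n$ alone.

We answer this question and strengthen both theorems. The second variant is W[SAT]-hard for $n$, and it is solvable in $n^{O(n^2)}(\ell+1)^n\tau^{O(1)}$ time. The first variant is XNLP-complete for $n$, and W[SAT]-hard even for $\ell=1$. We also show that, for both variants and fixed $n$, the best possible exponent of $\tau$ is $n\pm O(1)$, unless satisfiability of Boolean formulas can be decided exponentially faster than by exhaustive search.
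\end{abstract}

\section{Introduction}

A record of interactions can often be explained by a few periods during which each participant was active. Rozenshtein, Tatti, and Gionis~\cite{RTG21} turned this idea into a temporal version of \textsc{Vertex Cover}, called network untangling. The record is a \emph{temporal graph} $\G=(V,E_1,\dots,E_\tau)$, where the \emph{layer} $E_t$ is a set of edges on $V$. An \emph{interval} of a vertex $v$ is a triple $(v,a,b)$ with $1\le a\le b\le\tau$. It has \emph{length} $b-a$ and makes $v$ \emph{active} in the $b-a+1$ layers $a,\dots,b$. A \emph{$k$-activity timeline} is a set of intervals, at most $k$ for each vertex. It \emph{covers} $\G$ if every edge of every layer has an endpoint that is active in that layer. There are two ways to demand short intervals.

\problemdef{\MTmax}{A temporal graph $\G$ and integers $k,\ell\ge0$.}{Can $\G$ be covered by a $k$-activity timeline in which every interval has length at most $\ell$?}

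\problemdef{\MTsum}{A temporal graph $\G$ and integers $k,\ell\ge0$.}{Can $\G$ be covered by a $k$-activity timeline whose interval lengths add up to at most $\ell$?}

Froese, Kunz, and Zschoche~\cite{FKZ} classified both problems for all combinations of the parameters $n=|V|$, $\tau$, $k$, and $\ell$, with one exception: \MTsum parameterized by $n$. We resolve this case. We then ask how hard the hard cases are and how fast the tractable cases can be solved.

\paragraph{Related Work.}
The closest work is~\cite{FKZ}. Its two main theorems say that \MTsum is in FPT for $n+\ell$, with a running time bound that is doubly exponential in $n^2\ell^2$, and that \MTmax is W[1]-hard for $n$ even if $\ell=1$. It also solves
\begin{compactitem}
\item \MTsum in $(k+1)^n2^{O(n)}\tau(\ell+1)$ time, and
\item \MTmax in $(k+1)^n(\ell+2)^n2^n\tau n^{O(1)}$ time and in $O(2^{nk}n^2\tau)$ time.
\end{compactitem}
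The hardness proof starts from \textsc{Unary Bin Packing}~\cite{JKMS13}. Under the Exponential Time Hypothesis (ETH), it excludes $f(n)|\G|^{o(n/\log n)}$ time for \MTmax. A recent bound for bin packing by Bringmann, D\"urr, and W\k{e}grzycki~\cite{BDW26} removes the logarithm.

Later papers on network untangling consider other restrictions. Dondi~\cite{Don23} studied bounded degrees, and Dondi and Lafond~\cite{DL25} gave an FPT algorithm for \MTsum with $k=1$ and parameter $\ell$. Herrmann, Komusiewicz, Morawietz, and Sommer~\cite{HKMS25} studied interval-membership widths as well as partial and domination variants, and they survey further work. To our knowledge, the question from~\cite{FKZ} has remained open, and no hardness beyond W[1] was known for the parameter $n$.

\paragraph{Our Contributions.}
Table~\ref{tab:results} summarizes our results. We prove that \MTsum parameterized by $n$ is W[SAT]-hard, and hence W[$t$]-hard for every $t$ (Theorem~\ref{thm:wsat}). This completes the classification of~\cite{FKZ}. The problem turns out to be equivalent to \MTmax parameterized by $n+\ell$, and both have XP algorithms that use little space (Theorem~\ref{thm:equiv}). For unbounded $\ell$, \MTmax is XNLP-complete (Theorem~\ref{thm:xnlp}), so it presumably has no such algorithm. On the positive side, we reduce the dependence on $\ell$ for \MTsum from doubly exponential to $(\ell+1)^n$ (Theorem~\ref{thm:algo}).

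We also give lower bounds that match this algorithm and the three algorithms listed above. Solving either problem in $O(\tau^{n-24-\eps})$ time, for a single value of $n\geq26$, would give a $2^{(1-\delta)N}M^{O(1)}$-time satisfiability algorithm for formulas with $N$ variables and size $M$ (Theorem~\ref{thm:fine}). For \MTmax this holds for every polynomial relation between $k$ and $\ell$. Moreover, $2^{o(nk)}|\G|^{O(1)}$ time for \MTmax would imply FPT${}={}$W[1] (Theorem~\ref{thm:nk}). A refutation of the ETH has recently been claimed (see the remark in~\cite{DRW26}). We do not assess that claim, and none of our results assumes the ETH.

\begin{table}[t]
\centering\small
\caption{Our results, with the previous status~\cite{FKZ} in brackets. The last two rows give running times that are conditionally impossible, even with an extra factor $|\G|^{O(1)}$.}
\label{tab:results}
\smallskip
\begin{tabular}{lrr}
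\toprule
Parameter & \MTmax & \MTsum\\
\midrule
$n$ & XNLP-complete (Thm.~\ref{thm:xnlp}) & W[SAT]-hard (Thm.~\ref{thm:wsat})\\
 & [W[1]-hard] & [open]\\[3pt]
$n+\ell$ & W[SAT]-hard (Thm.~\ref{thm:wsat}) & $n^{O(n^2)}(\ell+1)^n\tau^{O(1)}$ (Thm.~\ref{thm:algo})\\
 & [W[1]-hard] & [doubly exponential]\\
\midrule
$n+k+\ell$ & $f(n)(k(\ell+1))^{(1-\eps)n}$ (Cor.~\ref{cor:fine}) & $f(n)(k+\ell)^{(1-\eps)n}$ (Cor.~\ref{cor:fine})\\
$n+k$ & $2^{o(nk)}$ (Thm.~\ref{thm:nk}) & $f(n)k^{(1-\eps)n}$ (Cor.~\ref{cor:fine})\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and use $[a,b]$ for the set of integers from $a$ to $b$.

\paragraph*{Timelines.}
The size of $\G$ is $|\G|=n+\sum_t\max\{1,|E_t|\}$. We may assume that $n\ge2$, $k\le\tau$, and $\ell\le n\tau$. In constructions we number the layers from $0$. We use the standard greedy rule for covering a set of integers by intervals of $L$ elements: start the next interval at the first uncovered element. It yields the minimum number of intervals, and these are disjoint.

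\paragraph*{Parameterized Complexity.}
See~\cite{DF13} for the basic notions. The class W[SAT] contains every W[$t$]. Its defining complete problem asks whether a Boolean formula has a satisfying assignment with exactly $\kappa$ true variables, where $\kappa$ is the parameter. The class XNLP consists of the problems solvable nondeterministically in $f(\kappa)|x|^{O(1)}$ time and $f(\kappa)\log|x|$ space. Hardness for it refers to parameterized logspace reductions~\cite{BGNS}. The \emph{Slice-wise Polynomial Space Conjecture}~\cite{PW18,BGNS} says that no XNLP-hard problem can be solved simultaneously in $|x|^{f(\kappa)}$ time and $f(\kappa)|x|^{O(1)}$ space.

\paragraph*{Branching Programs.}
Consider variables with domain $[0,B-1]$. A \emph{branching program} of width $q$ and length $M$ is a sequence of $M$ \emph{steps}. Each step \emph{reads} one variable and has a nonempty set of triples $(s,z,s')\in[q]\times[0,B-1]\times[q]$. The program is \emph{satisfiable} if there are an assignment and states $s_0,\dots,s_M$ such that, for each $j$, step $j$ contains $(s_{j-1},z,s_j)$, where $z$ is the value of the variable it reads.

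Take a Boolean formula in which each atom depends on a single variable. By the theorems of Spira~\cite{Spi71} and Barrington~\cite{Bar89}, it can be converted in polynomial time into an equisatisfiable branching program of width $5$ whose length is polynomial in the size of the formula. (One extra step at each end fixes the first and the last state.)

\section{First Results}

This section provides the tools for the rest of the paper. We begin with a normal form for \MTsum. A \emph{schedule} is a sequence $(S_t,C_t)_{t\in[\tau]}$ in which $S_t$ is a vertex cover of $(V,E_t)$, $C_1=\emptyset$, and $C_t\subseteq S_{t-1}\cap S_t$ for $t>1$. The vertices in $C_t$ continue an interval, and those in $S_t\setminus C_t$ \emph{start} one. A schedule is \emph{good} if every vertex starts exactly $k$ intervals and $\sum_t|C_t|\le\ell$.

\begin{observation}\label{obs:schedule}
An instance of \MTsum is a yes-instance if and only if it has a good schedule.
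\end{observation}
\begin{proof}
Schedules describe the covering timelines in which the intervals of each vertex are disjoint, and $\sum_t|C_t|$ is the total length. Merging two intersecting intervals of a vertex does not increase the total length. If a vertex has fewer than $k\le\tau$ disjoint intervals, then we can add an interval of length $0$ or split one of positive length.
\end{proof}

All hardness proofs use the following model. A \emph{counter program} $\Pi$ has an even \emph{modulus} $L\ge2$, a set $[q]$ of states, $m$ counters with integer \emph{targets} $t_x\ge0$, and a nonempty sequence of \emph{stages}. A stage is a nonempty list of \emph{options}. An option has an entry state, an exit state, and a possibly empty sequence of instructions of two kinds.
\begin{compactitem}
\item $\inc(x)$ adds $L$ to counter $x$. It is always \emph{legal}.
\item $\add(x,U,R)$ adds $U$ to counter $x$. Here $U$ is an even divisor of $L$, and $R\subseteq\{0,U,\dots,L-U\}$. It is legal if the residue of $x$ modulo $L$ beforehand lies in $R$. We omit $R$ if it is the whole set.
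\end{compactitem}
A \emph{run} selects one option per stage such that each exit state equals the next entry state. It executes their instructions, with all counters starting at $0$. It is \emph{accepting} if all these instructions are legal and every counter $x$ ends with the value $t_xL$.

The program is \emph{balanced} if every run adds $L\sum_xt_x$ in total. It is \emph{plain} if $L=2$ and it has no $\add$ instruction. Its size $|\Pi|$ is the number of counters, options, and instructions plus $\sum_xt_x$.

\begin{lemma}\label{lem:sim}
Let $\Pi$ be a balanced counter program, $K\ge|\Pi|$, and $k=2q(2K+1)$. One can construct the following instances, each of which is a yes-instance if and only if $\Pi$ has an accepting run:
\begin{compactenum}[(a)]
\item an instance of \MTmax with $n=m+4q+3$, $\ell=L-1$, and $\tau=\Theta(kL)$;
\item if $\Pi$ is plain, an instance of \MTsum with $n=m+4q+2$, $\ell=4(2q+1)k$, and $\tau=\Theta(k)$.
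\end{compactenum}
The construction takes near-linear time for fixed $m$ and $q$, and it can be carried out in space logarithmic in the size of its output.
\end{lemma}

The idea is to represent a counter by a vertex, and its value by the time this vertex has spent inactive. A gadget whose size depends only on $q$ selects the options. We describe the gadget first. Cliques with one inactive vertex, staggered intervals, and the padding of budgets already appear in~\cite[Section~5]{FKZ}. Here they are arranged to enforce arbitrary transitions, for both objectives.

Let $w,T\ge2$ and $\Delta_0,\dots,\Delta_{T-2}\subseteq[w]^2$. A sequence of \emph{labels} $a_0,\dots,a_{T-1}\in[w]$ is \emph{consistent} if $(a_i,a_{i+1})\in\Delta_i$ for all $i\le T-2$. Put $g=T+1$ and $k=(w-1)g$. For $0\le i<wg$, define \emph{slots} $I_i$ and $J_i$, and define $\ell$, as follows:
\begin{center}
\begin{tabular}{llll}
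\MTmax: & $I_i=[iL,iL+L-1]$, & $J_i=I_i+1$, & $\ell=L-1$;\\
\MTsum: & $I_i=[4i,4i+2]$, & $J_i=I_i+2$, & $\ell=4wk$.
\end{tabular}
\end{center}
The temporal graph ends with $J_{wg-1}$. The slots $I_0,\dots,I_{T-1}$ are called \emph{rounds}. Note that the first layer of $J_i$ lies in $I_i$ and its last layer lies in $I_{i+1}$.

The vertices $P=\{p_1,\dots,p_w\}$ form a clique in all layers of all $I_i$. The vertices $P'=\{p'_1,\dots,p'_w\}$ form a clique in all layers of all $J_i$. For $i\le T-2$, the first layer of $J_i$ contains the edges $\{p_a,p'_b\}$ with $a\ne b$, and its last layer contains the edges $\{p'_a,p_b\}$ with $(a,b)\notin\Delta_i$.

All other vertices are \emph{workers}, and each worker $x$ has a \emph{budget} $k_x\in[0,T]$. A \emph{duty} of $x$ in layer $t$ under the label $a$ is the edge $\{x,p_a\}$ in layer $t$. Within the rounds, we allow arbitrary duties and arbitrary edges between workers. Outside the rounds, $x$ has only \emph{padding duties}: a duty under every label in the first layers of $k-k_x$ of the $k$ slots $I_{T+1},\dots,I_{wg-1}$.

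\begin{lemma}\label{lem:control}
This instance is a yes-instance if and only if there are a consistent sequence $(a_i)$ and at most $k_x$ intervals for each worker $x$ such that
\begin{compactenum}[(i)]
\item these intervals have length at most $L-1$ for \MTmax, and length $0$ for \MTsum;
\item they cover all edges between workers; and
\item a worker is active in each layer of a round $I_i$ in which it has a duty under $a_i$.
\end{compactenum}
\end{lemma}
\begin{proof}
Suppose that such a sequence and such intervals exist. As $T\le g$, we can extend the sequence to $a_0,\dots,a_{wg-1}$ so that each label occurs exactly $g$ times. For every $i$ and every $a\ne a_i$, give $p_a$ the interval $I_i$ and give $p'_a$ the interval $J_i$. Each of these $2w$ vertices gets $wg-g=k$ intervals. For \MTsum, their total length is $4wk$. Cover the padding duties by intervals of length $0$ of the workers. The result is a solution.

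Conversely, consider a solution. At least $w-1$ vertices of $P$ are active in each layer of each $I_i$, and $P$ has at most $wk=(w-1)wg$ intervals. We claim that, in each $I_i$, one vertex $p_{a_i}$ is inactive throughout and the others are active throughout.

For \MTmax, each interval contains at most $L$ layers, and the slots require $(w-1)wgL$ activations of vertices in $P$. So all estimates are tight: every interval of $P$ contains exactly $L$ layers, lies within the slots, and every layer of a slot belongs to exactly $w-1$ of these intervals. By induction on $i$, no interval of $P$ enters $I_i$ from the left. Hence the $w-1$ intervals containing the first layer of $I_i$ equal $I_i$, and the claim follows.

For \MTsum, the slots require $3wk$ activations, so the intervals of $P$ have total length at least $3wk-wk=2wk$. The same holds for $P'$. Since $\ell=4wk$, equality holds for both, and all intervals of workers have length $0$. Thus exactly $w-1$ vertices of $P$ are active in each layer of a slot $I_i$, and none is active elsewhere. The slots $I_i$ are separated by gaps, so $w-1$ intervals of $P$ start in the first layer of each of them. This accounts for all $wk$ intervals. No interval starts later in a slot, and the claim follows.

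In the same way, a single vertex $p'_{b_i}$ is inactive throughout $J_i$. For $i\le T-2$, the first layer of $J_i$ forces $b_i=a_i$, and the last layer forces $(a_i,a_{i+1})\in\Delta_i$. Property (iii) holds because $p_{a_i}$ is inactive. Finally, each padding duty of $x$ needs its own interval of $x$, and this interval is too short to meet a round. So at most $k_x$ intervals of $x$ meet the rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
Let $T=2K$. We list all options of $\Pi$, stage by stage, and give each a \emph{section} of consecutive rounds. A section consists of one \emph{block} of two rounds for each instruction, in order, followed by an idle round. We add idle rounds to the last section until there are $T$ rounds.

There are $w=2q+1$ labels: $\star$, and $s^-$ and $s^+$ for each state $s$. In the section of an option with entry state $s$ and exit state $u$, we say that $\star$ \emph{begins with} $s^-$ and \emph{ends with} $u^+$. Every other label begins and ends with itself. The relations $\Delta_i$ express the following conditions, each of which concerns one round or two consecutive rounds.
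\begin{compactitem}
\item The label is constant on each section.
\item Within a stage, a section begins with what the preceding section ends with.
\item Each stage begins with some $s^-$ and ends with some $u^+$. The next stage, if any, then begins with $u^-$.
\end{compactitem}
In a consistent sequence, exactly one section of each stage is labeled $\star$, and the corresponding options form a run. Every run arises in this way. Each counter $x$ becomes a worker with budget $T-t_x$.

\smallskip\noindent\emph{Construction (b).}
The counter $x$ has a duty in the first layer of every round under every label, with one exception. In the first round of the block of an instruction $\inc(x)$, it has no duty under $\star$. If a run executes $\inc(x)$ exactly $c_x$ times, then $x$ needs $T-c_x$ intervals of length $0$. By Lemma~\ref{lem:control}, we have a yes-instance if and only if some run satisfies $c_x\ge t_x$ for all $x$. As $\Pi$ is balanced, these are exactly the accepting runs.

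\smallskip\noindent\emph{Construction (a).}
We add a worker $h$ whose budget is the number of $\inc$ instructions in $\Pi$. Every counter has a duty in every layer of every round under every label, except as follows. Number the layers of a block from $0$ to $2L-1$.
\begin{compactitem}
\item In the block of $\add(x,U,R)$, for each $r\in R$, we remove the duties of $x$ under $\star$ at the positions $[r,r+U/2-1]$ and $[L+r+U/2,L+r+U-1]$.
\item In the block of $\inc(x)$, we remove all duties of $x$ under $\star$ and add the edge $\{x,h\}$ to all $2L$ layers. We also give $h$ a duty under every label at position $L-1$.
\end{compactitem}

Suppose that there is an accepting run. We keep each counter $x$ active in all rounds, except for the following periods, in which it \emph{sleeps}. Consider an executed instruction on $x$, and let $\varphi$ be the residue of $x$ modulo $L$ before it. For $\add(x,U,R)$ we have $\varphi\in R$, and $x$ sleeps in the two ranges removed for $r=\varphi$. For $\inc(x)$, it sleeps at the positions $[\varphi,\varphi+L-1]$, which we give to $h$ as an interval. This interval contains position $L-1$. In the block of an $\inc$ instruction that is not executed, $h$ is active only at position $L-1$.

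Each sleeping period of $x$ starts at a time that is congruent modulo $L$ to the number of layers $x$ has slept before. In total, $x$ sleeps in $t_xL$ of the $TL$ layers. So the number of layers in every maximal active stretch of $x$ is a multiple of $L$, and these stretches split into $T-t_x$ intervals of length $L-1$. By Lemma~\ref{lem:control}, we have a yes-instance.

Conversely, take a run and intervals as in Lemma~\ref{lem:control}. The duties of $h$ in the rounds are at least $2L$ apart and use up its budget. Hence $h$ has exactly one interval inside each $\inc$ block and no other interval. Let $D_x$ be the set of layers in the rounds in which $x$ has a duty under the selected label, or is adjacent to $h$ while $h$ is inactive. Cover $D_x$ greedily by disjoint intervals of exactly $L$ layers. At most $T-t_x$ intervals are used. Say that $x$ \emph{sleeps} in the layers of the rounds outside these intervals. Then $x$ sleeps in at least $t_xL$ layers.

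The counter $x$ can sleep only in blocks of executed instructions on $x$. In an $\inc$ block, it sleeps in at most $L$ layers. In each round of an $\add(x,U,R)$ block, its sleeping layers are consecutive, because no interval of $L$ layers fits between two of them. The removed ranges of a round are separated by duties, so $x$ sleeps in at most $U/2$ layers of the round. Thus each instruction yields at most as much sleep as it adds to its counter. As $\Pi$ is balanced, equality holds for every executed instruction, and $x$ ends with the value $t_xL$.

It remains to check legality. In the first round of an executed $\add(x,U,R)$, the counter sleeps exactly at the positions $[r,r+U/2-1]$ for some $r\in R$. The time before this range consists of complete intervals of $L$ layers and of earlier sleep. The amount of earlier sleep is the current value of $x$, which is therefore congruent to $r$ modulo $L$. So the run is accepting.

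In both constructions, each layer is obtained from $\Pi$ by counting and simple arithmetic, which gives the time and space bounds.
\end{proof}

Next, we let $m$ counters store the variables of a branching program. Some variables are stored in the residues of the counters, where $\add$ instructions can test them. The others are stored in the quotients, which cannot be tested before the end. For these, we guess the value at every read and verify all guesses at once through their sum and their sum of squares. This is the convexity argument behind Behrend's construction~\cite{Beh46}. Related constructions are used for bin packing~\cite{JKMS13} and \textsc{Subset Sum}~\cite{ABHS22}.

\begin{lemma}\label{lem:bp}
Let $m,s_1\ge1$ and $s_2\ge0$. Consider a branching program of width $q$ and length $M$ on $m(s_1+s_2)$ variables with domain $[0,B-1]$, and let $C=2(m+1)MB$. One can construct a balanced counter program with $m+1$ counters, $q$ states, and size $O(q^2(s_1+s_2)C^{s_1+6})$ that has an accepting run if and only if the branching program is satisfiable. It is plain if $s_2=0$, and otherwise it has modulus $L=2C^{s_2+1}$.
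\end{lemma}
\begin{proof}
The counters are $0,\dots,m$. Name the variables $\xi_{x,i}$ for $x\in[m]$, $i\in[s_1]$, and $\eta_{x,i}$ for $x\in[m]$, $i\in[s_2]$. Let $\lambda_{x,i}$ be the number of steps that read $\xi_{x,i}$.

Put $U_i=2C^i$. \emph{Digit $i$} of a residue $\varphi$ is $\lfloor\varphi/U_i\rfloor\bmod C$. An instruction that adds $U_i$ has \emph{level} $i$. A \emph{free stage} of level $i$ has the options $\add(x,U_i)$ for $x\in[0,m]$. The program has four parts. Outside Part~3, every option is offered once for each state and leaves the state unchanged. Parts~2 and~4 are omitted if $s_2=0$.
\begin{compactenum}
\item For each $\xi_{x,i}$ there is a stage with one option for each $z\in[0,B-1]$. It consists of $\lambda_{x,i}(B-z)C^i$ copies of $\inc(x)$ and $\lambda_{x,i}(B^2-z^2)C^{s_1+1}$ copies of $\inc(1)$.
\item For $i=s_2,\dots,1$, there are $mB$ free stages of level $i$.
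\item For each step there is a stage with one option for each triple $(s,z,s')$, with entry state $s$ and exit state $s'$. If the step reads $\xi_{x,i}$, the option consists of $zC^i$ copies of $\inc(x)$ and $z^2C^{s_1+1}$ copies of $\inc(1)$. If the step reads $\eta_{x,i}$, the option is $\add(x,U_0,R)$, where $R$ contains the even residues whose digit $i$ is $z$.
\item For $i=0,\dots,s_2$, there are free stages of level $i$. We use so many that every run executes, over all four parts, $(m+1)C$ instructions of level $0$ and $(m+1)(C-1)$ instructions of each level $i\ge1$.
\end{compactenum}
Let $e=1$ if $s_2>0$, and $e=0$ otherwise. Since
\begin{equation}\label{eq:carry}
CU_0+(C-1)(U_1+\dots+U_{i-1})=2C^i\qquad\text{for } i\ge1,
\end{equation}
the $\add$ instructions of every run contribute $e(m+1)L$ in total. For $x\in[m]$, set
\[
t_x=e+B\sum_{i}\lambda_{x,i}C^i,
\]
and increase $t_1$ by $B^2C^{s_1+1}\sum_{x,i}\lambda_{x,i}$. The number of $\inc$ instructions in any option, and also $\sum_{x\in[m]}t_x$, is at most $m+2MB^2C^{s_1+1}\le C^{s_1+3}$. We pad each option with copies of $\inc(0)$ until it has exactly $C^{s_1+3}$ $\inc$ instructions. Then we choose $t_0\ge0$ so that the program is balanced. There are $O(q^2(s_1+s_2)C^3)$ options, which gives the size bound.

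Suppose that the branching program has a satisfying assignment. Use its values in Parts~1 and~3. In Part~2, give $\eta_{x,i}$ instructions of level $i$ to each counter $x\in[m]$ and the rest to counter $0$. They are legal because the levels decrease. The tests in Part~3 are legal, too, since at most $M<C$ instructions of level $0$ cannot change a digit $i\ge1$. In Part~4, bring every counter to a total of $C$ instructions of level $0$ and $C-1$ instructions of each higher level. By~\eqref{eq:carry}, these are legal, and each counter receives $eL$ from $\add$ instructions. So the counters $1,\dots,m$ reach their targets. By balance, so does counter $0$.

Conversely, consider an accepting run. After Part~2, digit $0$ of every counter is $0$, and the digits $i\ge1$ again stay fixed during Part~3. By legality, all reads of $\eta_{x,i}$ use the same value, namely digit $i$ of counter $x$.

Let $z_{x,i}$ be the value chosen for $\xi_{x,i}$ in Part~1. With $z$ ranging over the $\lambda_{x,i}$ values used for $\xi_{x,i}$ in Part~3, put
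\[
\delta_{x,i}=\sum_z(z-z_{x,i})\qquad\text{and}\qquad\delta=\sum_{x,i}\sum_z(z^2-z_{x,i}^2).
\]
The final value of counter $x$ is a multiple of $L$. So its $\add$ instructions contribute $e_xL$ for an integer $e_x\in[0,m+1]$. Reaching the targets means that
\[
(e_x-e)+\sum_{i=1}^{s_1}\delta_{x,i}C^i=\begin{cases}-\delta C^{s_1+1}&\text{if }x=1,\\0&\text{if }2\le x\le m.\end{cases}
\]
The coefficients on the left have absolute value less than $C$. Reducing successively modulo $C,C^2,\dots,C^{s_1+1}$ shows that they all vanish. Hence $\delta=0$ as well, and
\[
\sum_{x,i}\sum_z(z-z_{x,i})^2=\delta-2\sum_{x,i}z_{x,i}\delta_{x,i}=0.
\]
So all reads of $\xi_{x,i}$ use the value $z_{x,i}$, and Part~3 exhibits a satisfying assignment.
\end{proof}

\section{Parameterizing \MTsum by $n$}

We can now answer the question left open in~\cite{FKZ}.

\begin{theorem}\label{thm:wsat}
\MTsum parameterized by $n$ is W[SAT]-hard. The same holds for \MTmax with $\ell=1$.
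\end{theorem}
\begin{proof}
Let $\Phi$ be a formula on the variables $y_0,\dots,y_{N-1}$, and let $1\le\kappa\le N$. Introduce variables $\xi_1,\dots,\xi_\kappa$ with domain $[0,N-1]$. Replace each $y_i$ by $\bigvee_j(\xi_j=i)$, and add the conjuncts $\neg((\xi_j=i)\wedge(\xi_{j'}=i))$ for all $i$ and all $j<j'$. The new formula is satisfiable if and only if $\Phi$ has a satisfying assignment with exactly $\kappa$ true variables.

Convert it into a branching program of width $5$. Lemma~\ref{lem:bp} with $m=\kappa$, $s_1=1$, and $s_2=0$ gives a plain balanced program of polynomial size. Lemma~\ref{lem:sim} turns this program into an instance of \MTsum with $\kappa+23$ vertices, and into an instance of \MTmax with $\ell=1$ and $\kappa+24$ vertices.
\end{proof}

It is no accident that one reduction serves both problems.

\begin{theorem}\label{thm:equiv}
The following problems are equivalent under parameterized reductions:
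\begin{compactenum}[(i)]
\item \MTsum parameterized by $n$;
\item \MTmax parameterized by $n+\ell$;
\item \MTmax with $\ell=1$ parameterized by $n$;
\item deciding whether a plain counter program has an accepting run, parameterized by $m+q$.
\end{compactenum}
Each of them has an XP algorithm that uses $f(\kappa)|x|^{O(1)}$ space on an input $x$ with parameter $\kappa$.
\end{theorem}
\begin{proof}
A plain program can be balanced by padding all options with increments of one new counter, as in Lemma~\ref{lem:bp}. So Lemma~\ref{lem:sim} reduces (iv) to (i) and to (iii). Also, (iii) is a special case of (ii).

To reduce (i) to (iv), we use the subsets of $V$ as states. There is a counter with target $k$ for each vertex, and a length counter with target $\ell$. Stage $t$ has an option for each possible triple $(S_{t-1},S_t,C_t)$ of a schedule, where $S_0=\emptyset$. It leads from $S_{t-1}$ to $S_t$, increments the counters of $S_t\setminus C_t$, and increments the length counter $|C_t|$ times. We append $\ell$ stages in which the length counter may or may not be incremented. Correctness follows from Observation~\ref{obs:schedule}.

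To reduce (ii) to (iv), note that by the greedy rule the intervals of each vertex may be taken disjoint and of length $\ell$, truncated at $\tau$. A state in $[0,\ell]^V$ records for how many more layers each vertex stays active. The first entry state is zero. An option of stage $t$ selects vertices with entry $0$ to start an interval, so that $E_t$ is covered, and increments their counters. All targets are $k$, and we append $k$ optional increments for each counter.

It remains to solve (iv) in little space. We do so by interpolation, in the spirit of Lokshtanov and Nederlof~\cite{LN10}. Let $D=|\Pi|$ and $F(y)=\sum\prod_xy_x^{c_x}$, where the sum ranges over all runs and $c_x$ counts the executed instructions $\inc(x)$. The polynomial $F$ has degree at most $D$ in each variable. It can be evaluated at any point of $[0,D]^m$ in polynomial time by multiplying one $q\times q$ matrix per stage. Let $\gamma(t,j)$ be the coefficient of $Y^t$ in $\prod_{i\in[0,D]\setminus\{j\}}(Y-i)/(j-i)$. By Lagrange interpolation, the number of accepting runs is
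\[
\sum_{y\in[0,D]^m}F(y)\prod_x\gamma(t_x,y_x).
\]
Each $D!\,\gamma(t,j)$ is an integer of polynomial bit length. So the sum can be accumulated in polynomial space and $(D+1)^m(D+q)^{O(1)}$ time.
\end{proof}

Thus none of these problems is XNLP-hard, unless the Slice-wise Polynomial Space Conjecture fails.

\section{Parameterizing \MTsum by $n+\ell$}

In this section we prove the following.

\begin{theorem}\label{thm:algo}
\MTsum is solvable in $n^{O(n^2)}(\ell+1)^n\tau+2^{O(n)}\tau^{O(1)}$ time.
\end{theorem}

We first compute a reference sequence of vertex covers that ignores how activity is grouped into intervals. We then show that some solution differs from it in few layers, so that dynamic programming only has to track small deviations. This follows the proximity technique of Eisenbrand and Weismantel~\cite{EW20}. It rests on the \emph{Steinitz lemma}~\cite{GS80}: for any norm on $\mathbb R^n$, vectors of norm at most $1$ that sum to zero can be ordered so that all partial sums have norm at most $n$.

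A \emph{reference} is a sequence $R_1,\dots,R_\tau$, where $R_t$ is a vertex cover of $(V,E_t)$, such that every vertex lies in at least $k-n$ and at most $k+\ell+n$ of these sets.

\begin{lemma}\label{lem:prox}
Let $(R_t)$ be a reference for a yes-instance. Then some good schedule has $S_t\ne R_t$ for at most $2\ell+(3\ell+n+1)(2n+1)^n$ indices $t$.
\end{lemma}
\begin{proof}
Choose a good schedule with the fewest such indices. Call $t$ \emph{pinned} if $C_t$ or $C_{t+1}$ is nonempty, where $C_{\tau+1}=\emptyset$. At most $2\ell$ indices are pinned. Let $Z$ be the set of unpinned indices with $S_t\ne R_t$. Let $d_t\in\{-1,0,1\}^V$ be the incidence vector of $S_t$ minus that of $R_t$.

No nonempty $Z'\subseteq Z$ has $\sum_{t\in Z'}d_t=0$. Otherwise, replace $S_t$ by $R_t$ for all $t\in Z'$. This gives a schedule with the same sets $C_t$ and the same number of intervals for each vertex, contradicting our choice.

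Every vertex lies in at least $k$ and at most $k+\ell$ of the sets $S_t$. Hence $\|\sum_td_t\|_\infty\le\ell+n$, and so $\|\sum_{t\in Z}d_t\|_\infty\le3\ell+n$. We can therefore add $3\ell+n$ vectors from $\{-1,0,1\}^V$ to the family $(d_t)_{t\in Z}$ so that the total is zero. Order all these vectors by the Steinitz lemma. All partial sums lie in $[-n,n]^V$, a set of $(2n+1)^n$ points. The added vectors cut the family $(d_t)_{t\in Z}$ into at most $3\ell+n+1$ stretches. A stretch of $(2n+1)^n$ vectors would repeat a partial sum and thus yield a forbidden set $Z'$. So $|Z|\le(3\ell+n+1)(2n+1)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Consider the linear program with a variable $x_{t,S}\ge0$ for each $t$ and each vertex cover $S$ of $(V,E_t)$, and with the constraints
\[
\sum_Sx_{t,S}=1\quad(t\in[\tau]),\qquad k\le\sum_t\sum_{S\ni v}x_{t,S}\le k+\ell\quad(v\in V).
\]
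A good schedule gives a feasible point, so we answer no if there is none. Otherwise, we compute a vertex of the polytope in $2^{O(n)}\tau^{O(1)}$ time. It has at most $\tau+n$ nonzero coordinates, so at most $n$ layers have more than one. For each $t$, choose $R_t$ with $x_{t,R_t}>0$. This is a reference.

Let $r_t(v)$ be the number of sets among $R_1,\dots,R_t$ that contain $v$, and let
\[
D=3\ell+(3\ell+n+1)(2n+1)^n.
\]
In the schedule of Lemma~\ref{lem:prox}, the number of intervals that $v$ starts up to any time $t$ differs from $r_t(v)$ by at most $D$. It suffices to search among schedules with this property.

For $t\in[\tau]$, $S\subseteq V$, and $\delta\in[-D,D]^V$, we compute the minimum of $\sum_{i\le t}|C_i|$ over all such schedules for the first $t$ layers in which $S_t=S$ and each $v$ starts $r_t(v)+\delta_v$ intervals. An entry is obtained from the entries for $t-1$ by trying the at most $4^n$ pairs $(S_{t-1},C_t)$. We answer yes if and only if some entry with $t=\tau$ and $r_\tau+\delta=(k,\dots,k)$ is at most $\ell$. The table has $\tau2^n(2D+1)^n=n^{O(n^2)}(\ell+1)^n\tau$ entries.
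\end{proof}

Together with the dynamic program of~\cite{FKZ}, this gives $n^{O(n^2)}(\min\{k,\ell\}+1)^n\tau^{O(1)}$ time. We show in Section~\ref{sec:lower} that the exponent $n$ is essentially optimal.

The factor $n^{O(n^2)}$ also meets a known barrier, already for $\ell=0$. Given $n$ binary strings, let layer $t$ be the complete bipartite graph between the strings with $0$ and those with $1$ in position $t$. Every vertex cover of this graph contains one of the two sides. So we have a yes-instance if and only if some string is within Hamming distance $k$ of all given strings. A factor $2^{O(n^{2-\eps})}$ would therefore carry over to binary \textsc{Closest String} with $n$ strings. Rohwedder and W\k{e}grzycki~\cite{RW25} showed that such an improvement is equivalent to an open problem in integer programming.

\section{Parameterizing \MTmax by $n$}

When $\ell$ is unbounded, the residues of the counters can be tested and changed repeatedly. This determines the complexity of \MTmax exactly.

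\begin{theorem}\label{thm:xnlp}
\MTmax parameterized by $n$ is XNLP-complete.
\end{theorem}

We reduce from the following problem, which Bodlaender, Groenland, Nederlof, and Swennenhuis~\cite{BGNS} proved XNLP-complete for the parameter $\kappa$.

\problemdef{Accepting NNCCM}{Positive integers $\kappa$ and $N$ in unary, and a sequence of $M$ \emph{checks} from $[\kappa]^2\times[0,N]^2$.}{Are there values $0\le z_x(1)\le\dots\le z_x(M)\le N$ for each $x\in[\kappa]$ such that, whenever the $j$-th check is $(c_1,c_2,r_1,r_2)$, we have $z_{c_1}(j)\ne r_1$ or $z_{c_2}(j)\ne r_2$?}

\begin{proof}[Proof of Theorem~\ref{thm:xnlp}]
For membership, process the layers in order and guess which vertices start an interval. For each vertex, it suffices to store the number of intervals used and the end of the current one. This takes $O(n\log\tau)$ bits.

For hardness, assume $M\ge1$ and let $H=M(\kappa N+1)$. We build a program with one state, modulus $L=2H$, and counters $0,\dots,\kappa$, each with target $1$. A \emph{free stage} has the options $\add(x,2)$ for $x\in[0,\kappa]$.

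For $j=1,\dots,M$, the program has $\kappa N$ free stages, followed by a stage for the $j$-th check $(c_1,c_2,r_1,r_2)$. This stage has two options $i\in\{1,2\}$. Option $i$ executes $\add(x,2,R_x)$ once for every $x\in[\kappa]$, where
\[
R_x=\{2(z+j-1)\mid z\in[0,N],\ (x,z)\ne(c_i,r_i)\}.
\]
At the end we append free stages until every run executes exactly $(\kappa+1)H$ instructions. The program is balanced.

For a run, let $z_x(j)$ be the number of free stages given to $x$ before check $j$. These numbers are nondecreasing in $j$. Just before check $j$, a counter $x\in[\kappa]$ has the value $2(z_x(j)+j-1)<L$. So option $i$ is legal if and only if $z_x(j)\le N$ for all $x\in[\kappa]$ and $z_{c_i}(j)\ne r_i$. Hence an accepting run yields a solution.

Conversely, a solution needs at most $\kappa N$ increments before each check. We realize them in the free stages and give the unused stages to counter $0$. After the last check, no counter has received more than $H$ instructions, and the final stages bring each counter to exactly $H$. This run is accepting.

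The program can be written in logarithmic space. Lemma~\ref{lem:sim}(a) gives an equivalent instance of polynomial size with $\kappa+8$ vertices.
\end{proof}

\section{Running Time Lower Bounds}\label{sec:lower}

For fixed $n$, the dynamic programs of~\cite{FKZ} solve both problems in $O(\tau^{n+2})$ time. (For \MTmax, note that instances with $k(\ell+1)\ge\tau$ are trivial.) We show that the exponent cannot be lowered by more than an additive constant. Formula satisfiability was proposed as a basis for such bounds by Abboud, Hansen, Vassilevska Williams, and Williams~\cite{AHVW16}.

\begin{theorem}\label{thm:fine}
Let $n\ge26$, let $\eps>0$, and let $\rho\ge0$ be rational. Suppose that one of the following problems can be solved in $O(\tau^{n-24-\eps})$ time on temporal graphs with $n$ vertices:
\begin{compactenum}[(a)]
\item \MTmax with $\ell=\Theta(k^\rho)$ and $\tau=\Theta(k(\ell+1))$, where $\ell=1$ if $\rho=0$;
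\item \MTsum with $k=\Theta(\tau)$ and $\ell=\Theta(\tau)$.
\end{compactenum}
Then, for some $\delta>0$, satisfiability of Boolean formulas with $N$ variables and size $M$ can be decided in $2^{(1-\delta)N}M^{O(1)}$ time. For CNF formulas, it suffices to assume $O(\tau^{n-12-\eps})$ time for some $n\ge14$.
\end{theorem}
\begin{proof}
Let $q=5$ for general formulas and $q=2$ for CNF formulas, and let $m=n-4q-4\ge2$. The assumed running time is $O(\tau^{m-\eps})$, and we may take $\eps\le1/2$. In case (b), put $\rho=0$.

Fix a large integer $s$ such that $\rho s$ is an integer. Put
\[
s_1=s-7,\qquad s_2=\max\{\rho s-1,0\},\qquad r=m(s_1+s_2)\ge m\bigl((1+\rho)s-8\bigr).
\]
Split the Boolean variables into $r$ groups of at most $\lceil N/r\rceil$ variables. Regard each group as one variable with domain size $B=2^{\lceil N/r\rceil}$. Convert the formula into a branching program of width $q$ and length $M^{O(1)}$ on these variables. For a CNF formula, two states suffice. They record whether the current clause is already satisfied, and a step after each clause requires this and resets the state.

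Apply Lemma~\ref{lem:bp}. We get $C=2^{N/r}M^{O(1)}$ and a program with $m+1$ counters, modulus $L=2C^{\rho s}$, and size $O(C^{s-1})$. For large $N$, we may apply Lemma~\ref{lem:sim} with $K=C^s$. In case (b), we add an isolated vertex. The resulting instance has $n$ vertices, $k=\Theta(C^s)$, and $\tau=\Theta(C^{(1+\rho)s})$. It has the form required in (a) or (b), with constants that depend only on $q$ and $\rho$.

Both constructions take time near-linear in $\tau$. The total running time is thus $O(\tau^{m-\eps})=2^{\alpha N}M^{O(1)}$, where
\[
\alpha=\frac{(m-\eps)(1+\rho)s}{r}\le\Bigl(1-\frac\eps m\Bigr)\frac{(1+\rho)s}{(1+\rho)s-8}.
\]
This is less than $1$ if $s$ is large enough.
\end{proof}

Applying the theorem with a sufficiently large fixed $n$ gives the following.

\begin{corollary}\label{cor:fine}
Assume that, for every $\delta>0$, formula satisfiability cannot be decided in $2^{(1-\delta)N}M^{O(1)}$ time. Then, for every function $f$ and every $\eps>0$,
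\begin{compactitem}
\item \MTsum cannot be solved in $f(n)(k+\ell)^{(1-\eps)n}|\G|^{O(1)}$ time, and
\item \MTmax cannot be solved in $f(n)(k(\ell+1))^{(1-\eps)n}|\G|^{O(1)}$ time, even if $\ell=\Theta(k^\rho)$ for a prescribed rational $\rho\ge0$.
\end{compactitem}
\end{corollary}

If $\ell$ is exponential in $k$, then the $O(2^{nk}n^2\tau)$-time search tree of~\cite{FKZ} takes over. It is also optimal, up to a constant factor in the exponent. The last step of the proof is a standard way to derive such bounds from FPT${}\ne{}$W[1]; see Cai and Juedes~\cite{CJ03} and Molter~\cite{Mol26}.

\begin{theorem}\label{thm:nk}
Unless FPT${}={}$W[1], \MTmax cannot be solved in $2^{nk/\lambda(nk)}|\G|^{O(1)}$ time for any computable, nondecreasing, unbounded function $\lambda\geq1$.
\end{theorem}
\begin{proof}
We reduce from \textsc{Clique} with solution size $\kappa\ge2$. After adding isolated vertices, the vertex set is $\{0,1\}^b$ with $b\ge1$. Put $C=2b+1$, $U_h=2^hC$ for $h\in[2b]$, and $L=2^{2b+1}C$. \emph{Bit $h$} of a residue $\varphi$ is $\lfloor\varphi/U_h\rfloor\bmod2$.

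The program has one state. For each pair $e=\{i,j\}\subseteq[\kappa]$, it has two counters $x_e$ and $\bar x_e$ with target $1$. We read the $2b$ bits of $x_e$ as two vertices $v_{e,i}$ and $v_{e,j}$. A \emph{choice} for $(e,h)$ is a stage with the two options $\add(x_e,U_h)$ and $\add(\bar x_e,U_h)$. The stages are as follows.
\begin{compactenum}
\item For each $e$ and $h=2b,\dots,1$, there is a choice for $(e,h)$.
\item For each $e=\{i,j\}$, there is a stage with a single option. It executes $\add(x_e,2,R)$, where $R$ contains the even residues for which $v_{e,i}$ and $v_{e,j}$ are adjacent. It also executes $C$ copies of $\add(\bar x_e,2)$.
\item For each $i\in[\kappa]$ and $\beta\in[b]$, there is a stage with two options $z\in\{0,1\}$. For every $e\ni i$, option $z$ executes $\add(x_e,2,R)$, where $R$ contains the even residues for which coordinate $\beta$ of $v_{e,i}$ is $z$.
\item For each $e$ and $h=1,\dots,2b$, there is a choice for $(e,h)$.
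\end{compactenum}
In Parts~2 and~3, each counter receives exactly $C$ instructions and thus the amount $2C=U_1$. Hence each pair of counters receives $2U_1+2\sum_hU_h=2L$, and the program is balanced. Moreover, every test of $x_e$ sees the bits written in Part~1.

In an accepting run, Part~3 ensures that $v_{e,i}$ depends only on $i$, and Part~2 ensures that these $\kappa$ vertices form a clique. Conversely, given a clique, we write its vertices in Part~1, which is legal because $h$ decreases. All tests can then be passed. In Part~4, we give $U_h$ to the counter that did not receive it in Part~1. This is legal because $U_1+\sum_{h'<h}U_{h'}=U_h$, and every counter ends with the value $L$.

The program has size $O(\kappa^2b)$. Lemma~\ref{lem:sim}(a) yields an instance of polynomial size with $b\le nk\le c\kappa^4b$ for a constant $c$. If $\lambda(b)\ge c\kappa^4$, then $2^{nk/\lambda(nk)}\le2^b$, and the assumed algorithm runs in polynomial time. Otherwise, $b$ is bounded by a computable function of $\kappa$, and we use exhaustive search. So \textsc{Clique} is in FPT.
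\end{proof}

\section{Conclusion}

With Theorem~\ref{thm:wsat}, the border of fixed-parameter tractability is known for both problems and all combinations of $n$, $\tau$, $k$, and $\ell$. The exponents of the running times in $k$, $\ell$, and $\tau$ are conditionally tight in the sense of Section~\ref{sec:lower}. We have not settled the following finer questions.
\begin{compactitem}
\item Are the problems in Theorem~\ref{thm:equiv} complete for a known class? They are W[SAT]-hard and, under the Slice-wise Polynomial Space Conjecture, not XNLP-hard. The corresponding question is also open for \textsc{Unary Bin Packing}~\cite{BHO26}.
\item What is the exact exponent of $\tau$ for fixed $n$? Our bounds leave an additive constant undetermined.
\item Can the factor $n^{O(n^2)}$ in Theorem~\ref{thm:algo} be replaced by $2^{O(n^2)}$?
\end{compactitem}

\begin{thebibliography}{99}

\bibitem{ABHS22}
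A.~Abboud, K.~Bringmann, D.~Hermelin, and D.~Shabtay.
SETH-based lower bounds for subset sum and bicriteria path.
\emph{ACM Trans.\ Algorithms}, 18(1), 2022.

\bibitem{AHVW16}
A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams.
Simulating branching programs with edit distance and friends.
In \emph{Proc.\ STOC}, 2016.

\bibitem{Bar89}
D.~A. Barrington.
Bounded-width polynomial-size branching programs recognize exactly those languages in NC$^1$.
\emph{J.\ Comput.\ Syst.\ Sci.}, 38(1):150--164, 1989.

\bibitem{Beh46}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc.\ Natl.\ Acad.\ Sci.\ USA}, 32(12):331--332, 1946.

\bibitem{BGNS}
H.~L. Bodlaender, C.~Groenland, J.~Nederlof, and C.~M.~F. Swennenhuis.
Parameterized problems complete for nondeterministic FPT time and logarithmic space.
In \emph{Proc.\ FOCS}, 2021. arXiv:2105.14882.

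\bibitem{BHO26}
H.~L. Bodlaender, T.~Hanaka, and Y.~Otachi.
Hardness proofs for XNLP and XALP using Generalized Unary Bin Packing.
arXiv:2612.16622, 2026.

\bibitem{BDW26}
K.~Bringmann, A.~D\"urr, and K.~W\k{e}grzycki.
Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling.
arXiv:2603.12999, 2026.

\bibitem{CJ03}
L.~Cai and D.~Juedes.
On the existence of subexponential parameterized algorithms.
\emph{J.\ Comput.\ Syst.\ Sci.}, 67(4):789--807, 2003.

\bibitem{DRW26}
A.~Dhar, T.~Randolph, and K.~W\k{e}grzycki.
Integer programming with polyhedral constraints on the image.
arXiv:2611.17311, 2026.

\bibitem{Don23}
R.~Dondi.
Untangling temporal graphs of bounded degree.
\emph{Theor.\ Comput.\ Sci.}, 969:114040, 2023.

\bibitem{DL25}
R.~Dondi and M.~Lafond.
An FPT algorithm for timeline cover.
\emph{J.\ Comput.\ Syst.\ Sci.}, 154:103679, 2025.

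\bibitem{DF13}
R.~G. Downey and M.~R. Fellows.
\emph{Fundamentals of Parameterized Complexity}.
Springer, 2013.

\bibitem{EW20}
F.~Eisenbrand and R.~Weismantel.
Proximity results and faster algorithms for integer programming using the Steinitz lemma.
\emph{ACM Trans.\ Algorithms}, 16(1), 2020.

\bibitem{FKZ}
V.~Froese, P.~Kunz, and P.~Zschoche.
Disentangling the computational complexity of network untangling.
In \emph{Proc.\ IJCAI}, pages 2037--2043, 2022. Full version: arXiv:2204.02668.

\bibitem{GS80}
V.~S. Grinberg and S.~V. Sevast'yanov.
Value of the Steinitz constant.
\emph{Funct.\ Anal.\ Appl.}, 14(2):125--126, 1980.

\bibitem{HKMS25}
A.~Herrmann, C.~Komusiewicz, N.~Morawietz, and F.~Sommer.
Timeline problems in temporal graphs: Vertex cover vs.\ dominating set.
In \emph{Proc.\ IPEC}, 2025. arXiv:2510.08124.

\bibitem{JKMS13}
K.~Jansen, S.~Kratsch, D.~Marx, and I.~Schlotter.
Bin packing with fixed number of bins revisited.
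\emph{J.\ Comput.\ Syst.\ Sci.}, 79(1):39--49, 2013.

\bibitem{LN10}
D.~Lokshtanov and J.~Nederlof.
Saving space by algebraization.
In \emph{Proc.\ STOC}, 2010.

\bibitem{Mol26}
H.~Molter.
Running-time lower bounds under FPT $\neq$ W[1].
arXiv:2611.26080, 2026.

\bibitem{PW18}
M.~Pilipczuk and M.~Wrochna.
On space efficiency of algorithms working on structural decompositions of graphs.
\emph{ACM Trans.\ Comput.\ Theory}, 9(4), 2018.

\bibitem{RW25}
L.~Rohwedder and K.~W\k{e}grzycki.
Fine-grained equivalence for problems related to integer linear programming.
In \emph{Proc.\ ITCS}, 2025.

\bibitem{RTG21}
P.~Rozenshtein, N.~Tatti, and A.~Gionis.
The network-untangling problem: from interactions to activity timelines.
\emph{Data Min.\ Knowl.\ Discov.}, 35(1):213--247, 2021.

\bibitem{Spi71}
P.~M. Spira.
On time-hardware complexity tradeoffs for Boolean functions.
In \emph{Proc.\ 4th Hawaii Int.\ Conf.\ on System Sciences}, pages 525--527, 1971.

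\end{thebibliography}

\end{document}
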